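\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dq}{/\!\!/}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\title{The structure of extensions of Hopf algebras and tensor categories\\ and finite generation of cohomology}
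\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Galois extensions determined by normal Hopf subalgebras, along with their analogues for tensor categories. We show that the quotient of any Hopf algebra by a normal Hopf subalgebra and its Hopf centralizer is cocommutative. In characteristic zero, it follows that an extension of finite dimensional Hopf algebras agrees near the counit with a tensor product, up to ring extensions that are split, separable and Frobenius. We prove a corresponding result for exact sequences of finite tensor categories. As a consequence, in characteristic zero, the middle term of an exact sequence has finitely generated cohomology if and only if both ends do. This reduces the conjecture of Etingof and Ostrik in characteristic zero to the simple case. We also show that weakly group-theoretical fusion categories are closed under exact sequences.
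\end{abstract}

\smallskip
{\bf MSC(2020) Subject Classification:} 16T05, 16E40, 18M05, 18M20

\section{Introduction}

Our aim is to show that a fiber bundle coming from an extension of quantum groups can be twisted only by classical data. Let $G$ be an affine group scheme over a field $K$ and let $G'$ be a closed normal subgroup. Then $G\longrightarrow G/G'$ is a principal fiber bundle with group $G'$. For the noncommutative version, we take a Hopf algebra $H$, a normal Hopf subalgebra $A$ and the quotient Hopf algebra $C=H\dq A:=H/HA^+$. This gives a sequence
\begin{equation}\label{ext}
A\longrightarrow H\overset{\pi}{\longrightarrow} C
\end{equation}
When $H$ is finite dimensional, $A\subseteq H$ is a $C$-Galois extension, with canonical entwining $\psi(c\otimes h)=h_1\otimes c\,\pi(h_2)$.

\smallskip
Balodi, Banerjee and Ray \cite{BBR} studied modules over the quotient spaces of such bundles, in the generality of entwining structures over linear categories. Following \cite{BCMZ}, they gave criteria for the extension of the base by the total space to be split, separable or Frobenius. These are the conditions under which homological information passes freely between the two. However, the extension $A\subseteq H$ is in general not separable, as one sees already for $A=K$. It is then more natural to compare $H$ with the trivial bundle $A\otimes C$. The usual description of $H$, by means of a weak action, a weak coaction and two cocycles (see \cite{AD}), suggests that the two could be very different.

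\smallskip
A test case is finite generation of cohomology. Etingof and Ostrik \cite{EO} conjectured that it holds for every finite tensor category. It was proved for finite group schemes by Friedlander and Suslin \cite{FS} and for their Drinfeld doubles by Negron \cite{Ne}. Its behavior under categorical constructions was studied by Negron and Plavnik \cite{NP}. Andruskiewitsch and Natale \cite{AN} asked whether it passes from $A$ and $C$ to $H$ in \eqref{ext}. They proved this for quasi-split abelian extensions, in which $A$ is commutative and $C$ is cocommutative. There is a similar question for semisimple Hopf algebras and fusion categories (see Natale \cite{Na2}): is an extension weakly group-theoretical whenever its two ends are?

\smallskip
Our starting point is that $C$ is a Yetter--Drinfeld module over $H$ on which $A$ acts trivially. This forces a large part of $H$ to commute with $A$. Let $L$ be the largest subcoalgebra of $H$ that commutes elementwise with $A$, and let $Z=A\cap L$.

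\begin{thm}\label{I1} (see \ref{outer}, \ref{central} and \ref{rigid}) Let $A$ be a normal Hopf subalgebra of a Hopf algebra $H$ over any field.
\begin{itemize}
\item[(a)] $L$, $Z$ and $AL$ are normal Hopf subalgebras of $H$. The Hopf algebra $Z$ is commutative and the Hopf algebra $H\dq AL$ is cocommutative.
\item[(b)] If $H$ is finite dimensional, then $AL\cong A\otimes_ZL$ and $AL\dq Z\cong (A\dq Z)\otimes\pi(L)$.
\item[(c)] A finite dimensional Hopf algebra with no commutative and no cocommutative composition factor is the tensor product of its composition factors.
\end{itemize}
\end{thm}

Thus, between a commutative piece at the bottom and a cocommutative piece at the top, every finite dimensional extension is a direct product. In the remaining statements, $K$ is algebraically closed.

\begin{thm}\label{I2} (see \ref{local} and \ref{hopffg}) Let $H$ in \eqref{ext} be finite dimensional, with $\dim H$ nonzero in $K$.
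\begin{itemize}
\item[(a)] There are a central idempotent $e$ of $H$ with $e\in A$ and $\varepsilon(e)=1$, a finite group $\Gamma$ and a Hopf subalgebra $C'\subseteq C$ such that both $eH$ and $eA\otimes C$ are $K\Gamma$-Galois extensions of $eA\otimes C'$. Both extensions are split, separable and Frobenius.
\item[(b)] We have $\HH^\bullet(H)\cong(\HH^\bullet(A)\otimes \HH^\bullet(C'))^\Gamma$, and the Lyndon--Hochschild--Serre spectral sequence of \eqref{ext} with trivial coefficients degenerates at $E_2$.
\item[(c)] $H$ has finitely generated cohomology if and only if both $A$ and $C$ do.
\end{itemize}
\end{thm}

Part (c) answers the question of Andruskiewitsch and Natale in characteristic zero and supplies its converse. The case where the characteristic divides $\dim H$ is not settled here. In that case (a) and (b) already fail for the group algebra of $\mathbb Z/p^2\mathbb Z$, and the results of \cite{FS}, \cite{Ne} and \cite{AN} are not contained in ours.

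\smallskip
In the last part of the paper, we replace Hopf algebras by finite tensor categories. Their exact sequences were introduced by Brugui\`eres and Natale \cite{BN} and generalized by Etingof and Gelaki \cite{EG}. These are dual to exact factorizations (see \cite{Scha}, \cite{Ge}, \cite{BG}), which we treat first. We write $\cB_{ad}$ for the tensor subcategory generated by the adjoint algebra of $\cB$.

\begin{thm}\label{I3} (see \ref{adproduct} and \ref{graded}) Let $\cB=\cA\bullet\cC$ be an exact factorization of finite tensor categories. Then $\cB_{ad}\simeq\cA_{ad}\boxtimes\cC_{ad}$ as tensor categories. In characteristic zero, $\cB$ is faithfully graded by a finite group with this Deligne product as its trivial component.
\end{thm}

\begin{thm}\label{I4} (see \ref{catlocal}, \ref{catfg} and \ref{wgt}) Let $\cD'\longrightarrow\cD\longrightarrow\cD''\boxtimes End(\cM)$ be an exact sequence of finite tensor categories in characteristic zero.
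\begin{itemize}
\item[(a)] $\cD$ has finitely generated cohomology if and only if both $\cD'$ and $\cD''$ do. In that case, the Krull dimension of $\HH^\bullet(\cD)$ is the sum of those of $\HH^\bullet(\cD')$ and $\HH^\bullet(\cD'')$.
\item[(b)] If the three categories are fusion categories, then $\cD$ is weakly group-theoretical if and only if both $\cD'$ and $\cD''$ are.
\end{itemize}
\end{thm}

Hence, in characteristic zero, it is enough to prove the conjecture of Etingof and Ostrik for categories that admit no nontrivial exact sequence.

\smallskip
The closest earlier results known to us are the following. Kasprzak, So{\l}tan and Woronowicz \cite{KSW} showed that quantum automorphism groups of finite quantum groups are classical; Theorem \ref{I1}(a) is a statement of the same kind for outer actions. M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP} showed that exact factorizations of fusion rings are bicrossed products. They used this to describe the adjoint subcategory and the universal grading of an exact factorization of fusion categories. Theorem \ref{I3} concerns the monoidal structure itself and does not assume semisimplicity.

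\smallskip
\textbf{Notations:} Undecorated tensor products of vector spaces are over $K$. We write $\Delta(h)=h_1\otimes h_2$, $\varepsilon$ and $S$ for the structure maps of a Hopf algebra, $v\mapsto v_{-1}\otimes v_0$ for a left coaction and $A^+=A\cap Ker(\varepsilon)$. The category of finite dimensional left $H$-modules is $Rep(H)$. For tensor categories we follow \cite{EGNO} and suppress associativity constraints. Tensor subcategories are full and closed under subquotients.

\section{Entwined modules and normal Hopf subalgebras}

In this section, $K$ is any field and $H$ is any Hopf algebra over $K$. We show that the part of $H$ which acts by outer symmetries on a normal Hopf subalgebra is cocommutative. The two adjoint actions are
\begin{equation*}
h\triangleright x=h_1xS(h_2)\qquad x\triangleleft h=S(h_1)xh_2
\end{equation*}
A Hopf subalgebra $A$ is normal if it is stable under both. In that case $HA^+=A^+H$ is a Hopf ideal (see \cite[\S 3.4]{Mo}). We fix such an $A$ and let $\pi:H\longrightarrow C=H\dq A$ be the quotient map.

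\begin{definition}
The Hopf centralizer $L$ of $A$ is the sum of all subcoalgebras of $H$ that commute elementwise with $A$. We set $Z:=A\cap L$, $N:=AL$ and $C':=\pi(L)$.
\end{definition}

Thus $Z$ is the Hopf center of $A$ in the sense of Andruskiewitsch \cite{An}. The case $A=H$ of the next lemma belongs to the theory of the Hopf center (see \cite{An}, \cite{CK}).

\begin{lemma}\label{normal}
$L$, $Z$ and $N$ are normal Hopf subalgebras of $H$, and $Z$ is central in $N$.
\end{lemma}
\begin{proof}
Products of subcoalgebras are subcoalgebras, so $L$ is a subbialgebra. A finite dimensional subcoalgebra of $L$ is spanned by the entries of a multiplicative matrix $(c_{ij})$. Its inverse $(S(c_{ij}))$ also commutes with $A$, and so $S(L)\subseteq L$.

\smallskip
We claim that any left coideal $Y$ commuting with $A$ lies in $L$. We may suppose that $Y$ has a finite basis $\{y_i\}$, with $\Delta(y_i)=\sum_jc_{ij}\otimes y_j$. For $a\in A$, applying $\Delta$ to $y_ia=ay_i$ gives
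\begin{equation*}
\sum_jc_{ij}a_1\otimes y_ja_2=\sum_ja_1c_{ij}\otimes a_2y_j=\sum_ja_1c_{ij}\otimes y_ja_2
\end{equation*}
Replacing $a$ by $a_1$ and multiplying on the right by $1\otimes S(a_2)$, we get $c_{ij}a=ac_{ij}$. The $c_{ij}$ span a subcoalgebra containing $Y$, which proves the claim.

\smallskip
For $x\in L$, $h\in H$ and $a\in A$, we have
\begin{equation*}
(h\triangleright x)a=h_1x(a\triangleleft h_2)S(h_3)=h_1(a\triangleleft h_2)xS(h_3)=a(h\triangleright x)
\end{equation*}
Also, $\Delta(h\triangleright x)=h_1x_1S(h_3)\otimes (h_2\triangleright x_2)$. Hence $H\triangleright L$ is a left coideal commuting with $A$, and it lies in $L$. The same argument in $H^{op,cop}$ gives $L\triangleleft H\subseteq L$.

\smallskip
Since $A$ and $L$ commute, $N$ is a Hopf subalgebra and $Z$ is central in it. Both adjoint actions make $H$ a module algebra, so $N$ is normal. Finally, $Z$ is normal because $A$ and $L$ are.
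\end{proof}

Yetter--Drinfeld modules are among the standard examples of entwined modules (see \cite{Br}). We use the left handed version: $V$ is a left $H$-module and a left $H$-comodule satisfying
\begin{equation}\label{YD}
(hv)_{-1}\otimes(hv)_0=h_1v_{-1}S(h_3)\otimes h_2v_0
\end{equation}
For instance, $H$ is such a module, with left multiplication and the adjoint coaction $h\mapsto h_1S(h_3)\otimes h_2$.

\begin{lemma}\label{coeff}
Let $V$ be a Yetter--Drinfeld module on which $A$ acts through $\varepsilon$. Then the coaction of $V$ takes values in $L\otimes V$.
\end{lemma}
\begin{proof}
The elements $x=v_{-1}\phi(v_0)$, for $v\in V$ and $\phi\in V^*$, span a subcoalgebra of $H$. Taking $h=a\in A$ in \eqref{YD}, we get $a\triangleright x=\varepsilon(a)x$. Therefore $ax=(a_1\triangleright x)a_2=xa$.
\end{proof}

We recall that a surjection $p:C\longrightarrow \overline C$ of Hopf algebras is cocentral if $p(c_1)\otimes c_2=p(c_2)\otimes c_1$ for all $c\in C$. The link between cocentral quotients and the adjoint coaction, used in the next proof, may be found in \cite{CK}.

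\begin{theorem}\label{outer}
The quotient map $p:C\longrightarrow C\dq C'=H\dq N$ is cocentral. In particular, $H\dq N$ is cocommutative.
\end{theorem}
\begin{proof}
The equality $C\dq C'=H\dq N$ follows from $HN^+=HA^++HL^+$. We set
\begin{equation*}
\lambda:H\longrightarrow H\otimes C\qquad \lambda(h):=h_1S(h_3)\otimes\pi(h_2)
\end{equation*}
Since $A$ is a subcoalgebra on which $\pi$ is given by $\varepsilon$, for any $a\in A$ we have
\begin{equation*}
\lambda(ha)=h_1a_1S(a_2)S(h_3)\otimes\pi(h_2)=\varepsilon(a)\lambda(h)
\end{equation*}
Hence $\lambda$ vanishes on $HA^+$, and $C$ is a quotient of the Yetter--Drinfeld module $H$. On the other hand, $A$ acts on $C$ through $\varepsilon$ because $A^+H=HA^+$. By Lemma \ref{coeff}, we get $\lambda(H)\subseteq L\otimes C$. Applying $\pi\otimes id$, we obtain
\begin{equation*}
c_1S(c_3)\otimes c_2\in C'\otimes C\qquad\forall\, c\in C
\end{equation*}
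Since $p$ is given by $\varepsilon$ on $C'$, it follows that $p(c_1S(c_3))\otimes c_2=1\otimes c$. Therefore,
\begin{equation*}
p(c_1)\otimes c_2=p(c_1S(c_3))\,p(c_4)\otimes c_2=p(c_2)\otimes c_1
\end{equation*}
Applying $id\otimes p$ shows that $H\dq N$ is cocommutative.
\end{proof}

For finite dimensional Hopf algebras, we use three standard facts. Such a Hopf algebra is free over any Hopf subalgebra \cite{NZ}. For any surjection $q:H\longrightarrow \overline H$, the coinvariants $H^{co\,q}=\{h\mid h_1\otimes q(h_2)=h\otimes1\}$ have dimension $\dim H/\dim\overline H$ \cite{Schn}. Finally, $H^{co\,\pi}=A$ for the quotient $\pi$ by a normal Hopf subalgebra $A$ \cite[\S 3.4]{Mo}.

\begin{theorem}\label{central}
Let $H$ be finite dimensional. Then $\pi$ and the multiplication induce isomorphisms of Hopf algebras
\begin{equation*}
L\dq Z\cong C'\qquad A\otimes_ZL\cong N\qquad (A\dq Z)\otimes C'\cong N\dq Z
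\end{equation*}
\end{theorem}
\begin{proof}
The surjection $L\longrightarrow C'$ has coinvariants $L\cap A=Z$. Hence $\dim L=\dim Z\cdot\dim C'$, and the induced surjection $L\dq Z\longrightarrow C'$ is bijective. The surjection $N\longrightarrow C'$ has coinvariants $A$. Since $L$ is free over $Z$, we get
\begin{equation*}
\dim N=\dim A\cdot\dim C'=\dim (A\otimes_ZL)
\end{equation*}
Multiplication $A\otimes L\longrightarrow N$ is a surjection of Hopf algebras that factors through $A\otimes_ZL$. This gives the second isomorphism. The third follows by factoring out the ideal generated by $Z^+$.
\end{proof}

A Hopf algebra $H\neq K$ is simple if its only normal Hopf subalgebras are $K$ and $H$. The composition factors of a finite dimensional $H\neq K$ are defined recursively. If $H$ is simple, it is its own only factor. Otherwise, one takes the factors of $A$ together with those of $H\dq A$, for some normal $A\neq K,H$. By Natale \cite{Na1}, the result does not depend on the choices.

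\begin{corollary}\label{rigid} Let $H$ be finite dimensional.

\smallskip
(i) Suppose that $K$ is the only central Hopf subalgebra of $A$ and the only cocentral quotient of $C$. Then the extension \eqref{ext} is isomorphic to the trivial extension $A\otimes C$.

\smallskip
(ii) If no composition factor of $H$ is commutative or cocommutative, then $H$ is isomorphic to the tensor product of its composition factors.
\end{corollary}
\begin{proof}
In (i), we have $Z=K$. By Theorem \ref{outer}, we also have $N=H$ and $C'=C$. The result follows from Theorem \ref{central}.

\smallskip
For (ii), consider first a tensor product $T=T^{(1)}\otimes\cdots\otimes T^{(n)}$ of finite dimensional simple noncommutative Hopf algebras, with projections $p_i$. A central Hopf subalgebra of $T$ has central, hence trivial, image in each $T^{(i)}$. Each of its elements $z$ therefore satisfies $z=p_1(z_1)\otimes\cdots\otimes p_n(z_n)=\varepsilon(z)1$. Dually, a tensor product of simple noncocommutative Hopf algebras has no cocentral quotient other than $K$. Now (ii) follows from (i) by induction on $\dim H$.
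\end{proof}

\section{Separability, Frobenius conditions and cohomology}

From this point onwards, $K$ is algebraically closed. In this section, $H$ is finite dimensional and $\dim H$ is nonzero in $K$. We keep the notation of Section 2.

\subsection{Separability and Frobenius conditions}

Let $\Gamma$ be a finite group. A $K\Gamma$-Galois extension $B_1\subseteq B$ is the same as a strongly graded algebra $B=\bigoplus_{g\in\Gamma}B_g$, i.e., one with $B_gB_{g^{-1}}=B_1$ for all $g$ (see \cite[\S 8.1]{Mo}). The following lemma is classical. We deduce its first part from the criteria in \cite{BBR}.

\begin{lemma}\label{strong}
Let $B$ be a strongly $\Gamma$-graded algebra, with $|\Gamma|$ nonzero in $K$.

\smallskip
(i) The extension $B_1\subseteq B$ is split, separable and Frobenius.

\smallskip
(ii) For left $B$-modules $V$ and $W$, the group $\Gamma$ acts on $Hom_{B_1}(V,W)$, compatibly with composition, and the invariants are $Hom_B(V,W)$.
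\end{lemma}
\begin{proof}
(i) We consider the entwining structure $(B,K\Gamma,\psi)$ with $\psi(g\otimes b)=b\otimes gg'$ for $b\in B_{g'}$. Its entwined modules are the graded modules. By Dade's theorem \cite{Da}, they form a category equivalent to $Mod\text{-}B_1$. Under this equivalence, the forgetful functor $\mathscr F$ and its right adjoint $\mathscr G$ become extension and restriction of scalars. We set
\begin{equation*}
\theta(g\otimes g'):=\delta_{g,g'}1\qquad \eta(b):=b\otimes\sum_{g\in\Gamma}g
\end{equation*}
These lie in the spaces $V_1$ and $W_1$ of \cite{BBR}. We have $\theta\circ\Delta=\varepsilon$ and $(id\otimes\varepsilon)\eta=|\Gamma|\cdot id$, so $\mathscr F$ and $\mathscr G$ are separable by \cite[Theorem 1]{BBR}. We also have $\sum_g\theta(g\otimes g')=1=\sum_g\theta(g'\otimes g)$, so $(\mathscr F,\mathscr G)$ is a Frobenius pair by \cite[Theorem 2]{BBR}. By \cite[Theorem 1.2]{BCMZ}, these three properties say that the extension is split, separable and Frobenius.

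\smallskip
(ii) Choose $x_i\in B_g$ and $y_i\in B_{g^{-1}}$ with $\sum x_iy_i=1$ and set $(g\cdot f)(v):=\sum x_if(y_iv)$. This is the unique linear map with $(g\cdot f)(xv)=xf(v)$ for all $x\in B_g$ and $v\in V$. All the assertions follow from this characterization.
\end{proof}

\begin{theorem}\label{local}
There are a finite group $\Gamma$, of order nonzero in $K$, and an idempotent $e\in Z$, central in $H$, such that $Z^+=(1-e)Z$ and the following hold:

\smallskip
(i) $eH\cong H\dq Z$ is strongly $\Gamma$-graded, and its trivial component is the Hopf subalgebra $eN\cong eA\otimes C'$.

\smallskip
(ii) $C$ is strongly $\Gamma$-graded, with trivial component $C'$.

\smallskip
In particular, both $eH$ and $eA\otimes C$ are split, separable and Frobenius extensions of $eA\otimes C'$.
\end{theorem}
\begin{proof}
A connected finite group scheme is trivial in characteristic zero and has order a power of $p$ in characteristic $p$ (see \cite{Wa}). By Lemma \ref{normal} and Theorem \ref{outer}, the Hopf algebras $Z$ and $(H\dq N)^*$ are commutative. Their dimensions divide $\dim H$. Hence $Z$ is the algebra of functions on a finite group, and $H\dq N=K\Gamma$ for a finite group $\Gamma$ whose order divides $\dim H$.

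\smallskip
Let $e$ be the primitive idempotent of $Z$ with $\varepsilon(e)=1$. Since $Z$ is normal, we have $H(1-e)=(1-e)H$. Then $eH(1-e)=0=(1-e)He$, so $e$ is central in $H$. This identifies $eA$, $eN$ and $eH$ with $A\dq Z$, $N\dq Z$ and $H\dq Z$ respectively. By Theorem \ref{central}, we have $eN\cong eA\otimes C'$.

\smallskip
Let $q:H\longrightarrow K\Gamma$ be the quotient map. The coaction $h\mapsto h_1\otimes q(h_2)$ is a $\Gamma$-grading of the algebra $H$, with trivial component $N$. If $q(h)=g$, then $S(h_1)h_2\otimes q(h_3)=1\otimes g$. Comparing coefficients of $g$, we get $1\in HH_g$ and hence $1\in H_{g^{-1}}H_g$. Since $e\in N$ is central in $H$, this proves (i). The same argument applied to $C\longrightarrow C\dq C'=K\Gamma$ proves (ii). The last assertion follows from Lemma \ref{strong}.
\end{proof}

\subsection{Finite generation of cohomology}

Let $\cD$ be a finite multitensor category. We set $\HH^\bullet(\cD,V):=Ext^\bullet_\cD(\one,V)$ and $\HH^\bullet(\cD):=\HH^\bullet(\cD,\one)$. Under the Yoneda product, $\HH^\bullet(\cD)$ is a graded commutative algebra and $\HH^\bullet(\cD,V)$ is a module over it. When $\cD=Rep(H)$, we write $H$ in place of $\cD$.

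\begin{definition}
We say that $\cD$ has finitely generated cohomology, or satisfies (fg), if the algebra $\HH^\bullet(\cD)$ and all the modules $\HH^\bullet(\cD,V)$ are finitely generated. In that case, $\kappa(\cD)$ denotes the Krull dimension of the even part $\HH^{ev}(\cD)$.
\end{definition}

Equivalently, $\HH^{ev}(\cD)$ is a finitely generated algebra and every $\HH^\bullet(\cD,V)$ is finite over it. We need the following standard permanence properties (compare \cite{NP}).

\begin{lemma}\label{perm} Let $\cD$ and $\cE$ be nonzero finite multitensor categories.

\smallskip
(i) Suppose that $\cE$ is a monoidal subcategory of $\cD$ and a direct summand of it as an abelian category. Then $\HH^\bullet(\cD)=\HH^\bullet(\cE)$, and $\cD$ satisfies (fg) if and only if $\cE$ does.

\smallskip
(ii) $\cD\boxtimes\cE$ satisfies (fg) if and only if both factors do. In that case $\kappa(\cD\boxtimes\cE)=\kappa(\cD)+\kappa(\cE)$.

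\smallskip
(iii) Let $F:\cD\longrightarrow\cE$ be an exact monoidal functor with an exact right adjoint. Let $\Gamma$ be a finite group of order nonzero in $K$. Suppose that $\Gamma$ acts linearly on the spaces $Hom(FV,FW)$, compatibly with composition, and that $F$ identifies $Hom(V,W)$ with the invariants. Then $\HH^\bullet(\cD,V)=\HH^\bullet(\cE,FV)^\Gamma$. Further, $\cD$ satisfies (fg) if and only if $\cE$ does, and then $\kappa(\cD)=\kappa(\cE)$.
\end{lemma}
\begin{proof}
(i) This holds because $\HH^\bullet(\cD,V)$ depends only on the component of $V$ in $\cE$.

\smallskip
(ii) The K\"unneth formula gives $\HH^\bullet(\cD\boxtimes\cE,V\boxtimes W)=\HH^\bullet(\cD,V)\otimes\HH^\bullet(\cE,W)$. Every simple object has the form $V\boxtimes W$. If both factors satisfy (fg), then so does the product, by induction on length, and the formula for $\kappa$ follows. Conversely, $\HH^\bullet(\cE)$ has an algebra map onto $K$. This makes $\HH^\bullet(\cD)$ a quotient algebra of $\HH^\bullet(\cD\boxtimes\cE)$ and $\HH^\bullet(\cD,V)$ a quotient module of $\HH^\bullet(\cD\boxtimes\cE,V\boxtimes\one)$. The same applies to $\cE$.

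\smallskip
(iii) Since its right adjoint $G$ is exact, $F$ preserves projective resolutions. If $P$ and $P'$ are such resolutions of $\one$ and $V$, then $\Gamma$ acts on the complex $Hom^\bullet(FP,FP')$ with invariants $Hom^\bullet(P,P')$. Taking invariants is exact. This gives the formula, and the action respects Yoneda products.

\smallskip
Suppose that $\cE$ satisfies (fg). By the theorem of Hilbert and Noether, $\HH^{ev}(\cD)=\HH^{ev}(\cE)^\Gamma$ is finitely generated and $\HH^{ev}(\cE)$ is finite over it. Then $\HH^\bullet(\cE,FV)$ and its submodule $\HH^\bullet(\cD,V)$ are finite over $\HH^{ev}(\cD)$, and $\kappa(\cD)=\kappa(\cE)$. Conversely, if $\cD$ satisfies (fg), then $\HH^\bullet(\cE,W)\cong\HH^\bullet(\cD,GW)$ is finite over $\HH^\bullet(\cD)$ for every $W$, including $W=\one$. Hence $\cE$ satisfies (fg).
\end{proof}

\begin{theorem}\label{hopffg} Let $A\longrightarrow H\longrightarrow C$ be an extension of finite dimensional Hopf algebras, with $\dim H$ nonzero in $K$.

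\smallskip
(i) There is an isomorphism of graded algebras $\HH^\bullet(H)\cong(\HH^\bullet(A)\otimes\HH^\bullet(C'))^\Gamma$.

\smallskip
(ii) $H$ satisfies (fg) if and only if both $A$ and $C$ do. In that case $\kappa(H)=\kappa(A)+\kappa(C)$.

\smallskip
(iii) The spectral sequence $E_2^{ij}=\HH^i(C,\HH^j(A))\Rightarrow\HH^{i+j}(H)$ degenerates at $E_2$.
\end{theorem}
\begin{proof}
Lemma \ref{perm}(i) applies to $Rep(eH)\subseteq Rep(H)$ and to $Rep(eA)\subseteq Rep(A)$. By Theorem \ref{local} and Lemma \ref{strong}, Lemma \ref{perm}(iii) applies to the restriction functors
\begin{equation*}
Rep(eH)\longrightarrow Rep(eA\otimes C')=Rep(eA)\boxtimes Rep(C')\qquad Rep(C)\longrightarrow Rep(C')
\end{equation*}
Together with the K\"unneth formula, this gives (i). By Lemma \ref{perm}(ii), it also shows that (fg) for $H$ is equivalent to (fg) for both $eA$ and $C'$, and hence to (fg) for both $A$ and $C$. The formula for $\kappa$ follows in the same way.

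\smallskip
For (iii), we use the naturality of the spectral sequence with respect to the morphisms of extensions
\begin{equation*}
(A\to H\to C)\ \longleftarrow\ (A\to N\to C')\ \longrightarrow\ (eA\to eA\otimes C'\to C')
\end{equation*}
The spectral sequence of the right hand extension degenerates by the K\"unneth formula. The right hand morphism induces an isomorphism on $E_2$, since $\HH^\bullet(eA)\cong\HH^\bullet(A)$. The left hand morphism induces the restriction $\HH^i(C,\HH^j(A))\longrightarrow\HH^i(C',\HH^j(A))$, which is injective by Lemma \ref{perm}(iii). If a morphism into a degenerate spectral sequence is injective on $E_2$, then its source is degenerate, by induction on the page.
\end{proof}

By induction on the dimension, $H$ satisfies (fg) if and only if all its composition factors do.

\section{Categorical extensions and exact factorizations}

Let $\cB$ be a finite tensor category, and let $\cZ(\cB)$ be its Drinfeld center, with braiding $c$. We use the same letter for an object of $\cZ(\cB)$ and for its underlying object in $\cB$. The adjoint algebra of $\cB$ is the end $\fb=\int_{X\in\cB}X\otimes X^*$ (see Shimizu \cite{Sh2}). It comes with a natural transformation $t_X:\fb\otimes X\longrightarrow X$ such that
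\begin{equation}\label{univ}
Hom(Y,W\otimes\fb)\longrightarrow Nat_{X\in\cB}(Y\otimes X,W\otimes X)\qquad f\mapsto (W\otimes t_X)(f\otimes X)
\end{equation}
is bijective for all $Y,W\in\cB$. Its multiplication $m$ and its half-braiding $\sigma_W:\fb\otimes W\longrightarrow W\otimes\fb$ are defined by
\begin{equation}\label{half}
t_X(m\otimes X)=t_X(\fb\otimes t_X)\qquad (W\otimes t_X)(\sigma_W\otimes X)=t_{W\otimes X}
\end{equation}They make $\fb$ a commutative algebra in $\cZ(\cB)$. Indeed, the identity $m\sigma_\fb=m$ is the naturality of $t$ with respect to the morphism $t_X$. We let $\cB_{ad}$ be the tensor subcategory of $\cB$ generated by $\fb$.

\smallskip
An exact functor between finite abelian categories has a left adjoint and so preserves ends. Hence the adjoint algebra of a tensor subcategory $\cA\subseteq\cB$ satisfies \eqref{univ} for all $Y,W\in\cB$, with $X$ ranging over $\cA$.

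\subsection{Adjoint subcategories of an exact factorization}

\begin{definition} (see \cite{Ge}, \cite{BG})
Tensor subcategories $\cA,\cC\subseteq\cB$ form an exact factorization $\cB=\cA\bullet\cC$ if the tensor product induces an equivalence of abelian categories $\cA\boxtimes\cC\longrightarrow\cB$.
\end{definition}

Taking duals, we see that $\cB=\cC\bullet\cA$ as well. We fix an exact factorization, and let $\fa\in\cA$ and $\fc\in\cC$ be the adjoint algebras of the factors. The next lemma plays the role of the Yetter--Drinfeld structure on $C$ in Section 2. The idea of attaching subalgebras of $\fb$ to tensor subcategories comes from \cite{DMNO}; see also \cite{SY}.

\begin{lemma}\label{lift}
The objects $\fa$ and $\fc$ lift to subobjects $i:\fa\longrightarrow\fb$ and $j:\fc\longrightarrow\fb$ in $\cZ(\cB)$, in such a way that $\mu:=m(j\otimes i):\fc\otimes\fa\longrightarrow\fb$ is an isomorphism.
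\end{lemma}
\begin{proof}
We call a natural transformation $\theta_X:Y\otimes X\longrightarrow W\otimes X$ on $\cB$ right $\cC$-linear if $\theta_{X\otimes V}=\theta_X\otimes V$ for all $V\in\cC$. Since $\cB\simeq\cA\boxtimes\cC$, a natural transformation between right exact functors on $\cB$ is the same as a family of morphisms given at the objects $U\otimes V$, natural in $U\in\cA$ and $V\in\cC$. Hence any natural transformation $\theta_U:Y\otimes U\longrightarrow W\otimes U$ on $\cA$ has a unique right $\cC$-linear extension to $\cB$, given by $\theta_{U\otimes V}=\theta_U\otimes V$.

\smallskip
Let $s_X:\fa\otimes X\longrightarrow X$ be the extension of the universal transformation of $\fa$. Then $f\mapsto(W\otimes s_X)(f\otimes X)$ identifies $Hom(Y,W\otimes\fa)$ with the right $\cC$-linear transformations $Y\otimes X\longrightarrow W\otimes X$. In particular, the morphism $i$ defined by $t_X(i\otimes X)=s_X$ is a monomorphism.

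\smallskip
For any $W\in\cB$, the transformation $X\mapsto s_{W\otimes X}$ is right $\cC$-linear. There is therefore a unique $\sigma^\fa_W:\fa\otimes W\longrightarrow W\otimes\fa$ with
\begin{equation*}
(W\otimes s_X)(\sigma^\fa_W\otimes X)=s_{W\otimes X}
\end{equation*}
By uniqueness, $\sigma^\fa_W$ is natural and multiplicative in $W$, and $\sigma^\fa_\one=id$. Since $\cB$ is rigid, it is invertible. Comparing with \eqref{half}, we see that $i$ is a morphism in $\cZ(\cB)$. In the same way, $\cB=\cC\bullet\cA$ gives a right $\cA$-linear transformation $r_X:\fc\otimes X\longrightarrow X$, a half-braiding $\sigma^\fc$ and a monomorphism $j$ in $\cZ(\cB)$.

\smallskip
For $Y\in\cB$, we now have bijections
\begin{equation*}
\begin{array}{lll}
Hom(Y,\fc\otimes\fa)&\cong Nat_{U\in\cA}(Y\otimes U,\fc\otimes U)&\text{(by \eqref{univ} for $\fa$)}\\
&\cong Nat_{U\in\cA}(Y\otimes U,U\otimes\fc)&\text{(composing with $\sigma^\fc_U$)}\\
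&\cong Nat_{U\in\cA,V\in\cC}(Y\otimes U\otimes V,U\otimes V)&\text{(by \eqref{univ} for $\fc$)}\\
&\cong Hom(Y,\fb)&\text{(since $\cB\simeq\cA\boxtimes\cC$)}
\end{array}
\end{equation*}
The first three steps carry $f$ to
\begin{align*}
(U\otimes r_V)(\sigma^\fc_U\otimes V)(\fc\otimes s_U\otimes V)(f\otimes U\otimes V)&=r_{U\otimes V}(\fc\otimes s_{U\otimes V})(f\otimes U\otimes V)\\
&=t_{U\otimes V}(\mu f\otimes U\otimes V)
\end{align*}
So the composite bijection is $f\mapsto\mu f$, and $\mu$ is an isomorphism.
\end{proof}

\begin{theorem}\label{adproduct}
Let $\cB=\cA\bullet\cC$ be an exact factorization of finite tensor categories. Then the tensor product induces an equivalence of tensor categories $\cA_{ad}\boxtimes\cC_{ad}\simeq\cB_{ad}$.
\end{theorem}
\begin{proof}
Since $\fb$ is commutative, we have
\begin{equation*}
\mu\, c_{\fa,\fc}\,c_{\fc,\fa}=m\,c_{\fb,\fb}^2\,(j\otimes i)=\mu
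\end{equation*}
By Lemma \ref{lift}, it follows that $c_{\fa,\fc}c_{\fc,\fa}=id$. Centralizers are tensor subcategories. Hence the tensor subcategories $\widetilde\cA$ and $\widetilde\cC$ of $\cZ(\cB)$ generated by $\fa$ and $\fc$ centralize each other.

\smallskip
For $U\in\widetilde\cA$ and $V\in\widetilde\cC$, we set
\begin{equation*}
\beta_{U,V}:=c_{U,V}=c_{V,U}^{-1}:U\otimes V\longrightarrow V\otimes U
\end{equation*}
The first expression is the half-braiding of $U$, so $\beta$ is natural in $V$ with respect to all morphisms of $\cB$. The second expression shows that it is natural in $U$ with respect to all morphisms of $\cB$.

\smallskip
Every object of $\cA_{ad}$ is a subquotient of an object of $\widetilde\cA$. A projective object of $\cA_{ad}$ is also injective, so it is a direct summand of such an object. The same holds for $\cC_{ad}$. By the naturality just proved, $\beta$ restricts to pairs of projective objects. By exactness of $\otimes$, it then extends uniquely to a natural isomorphism $\beta_{U,V}$ for all $U\in\cA_{ad}$ and $V\in\cC_{ad}$. The identities
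\begin{equation*}
\beta_{U\otimes U',V}=(\beta_{U,V}\otimes U')(U\otimes\beta_{U',V})\qquad
\beta_{U,V\otimes V'}=(V\otimes\beta_{U,V'})(\beta_{U,V}\otimes V')
\end{equation*}
hold on objects of $\widetilde\cA$ and $\widetilde\cC$, and hence on their quotients. They say that the morphisms
\begin{equation*}
U\otimes\beta_{U',V}\otimes V':(U\otimes U')\otimes(V\otimes V')\longrightarrow(U\otimes V)\otimes(U'\otimes V')
\end{equation*}
define a monoidal structure on $\cA_{ad}\boxtimes\cC_{ad}\longrightarrow\cB$.

\smallskip
This functor is a restriction of the equivalence $\cA\boxtimes\cC\simeq\cB$. It therefore identifies $\cA_{ad}\boxtimes\cC_{ad}$ with the tensor subcategory generated by $\fa$ and $\fc$. By Lemma \ref{lift}, this subcategory is $\cB_{ad}$.
\end{proof}

\subsection{The grading in characteristic zero}

For the rest of the paper, $K$ has characteristic zero. We write $\cU^\perp$ for the centralizer of a tensor subcategory $\cU\subseteq\cZ(\cB)$. We use two known results. The first is that every object of $\cB$ is a subquotient of an object of $\cZ(\cB)$ \cite{EO}. The second is the double centralizer theorem $\cU^{\perp\perp}=\cU$, which Shimizu \cite{Sh1} proved for all nondegenerate braided finite tensor categories, among them $\cZ(\cB)$.

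\smallskip
Let $\cT\subseteq\cZ(\cB)$ be the tensor subcategory of objects whose underlying object is a direct sum of copies of $\one$.

\begin{lemma}\label{trivial}
Any $W\in\cZ(\cB)$ that centralizes $\fb$ lies in $\cT$.
\end{lemma}
\begin{proof}
We use \eqref{half} and the naturality of the half-braiding of $W$ with respect to $t_\one:\fb\longrightarrow\one$. This gives
\begin{equation*}
t_W=(W\otimes t_\one)\,c_{\fb,W}=(W\otimes t_\one)\,c_{W,\fb}^{-1}=t_\one\otimes W
\end{equation*}
Hence, for $Y=W\oplus\one$, the projection $\fb\longrightarrow Y\otimes Y^*$ factors through $\one$.

\smallskip
As an abelian category, $\cB$ consists of the finite dimensional modules over a finite dimensional algebra $\Lambda$. The biexact functor $(X,X')\mapsto X\otimes X'^*$ induces an exact functor $\Phi$ from finite dimensional $\Lambda$-bimodules to $\cB$, with $\Phi(Hom_K(X',X))=X\otimes X'^*$ (see \cite[\S 1.11]{EGNO}). It is nonzero on every simple bimodule. Since $\Lambda=\int_XHom_K(X,X)$, we have $\fb=\Phi(\Lambda)$. The image of $\fb\longrightarrow Y\otimes Y^*$ is therefore $\Phi(\Lambda/Ann(Y))$.

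\smallskip
This image has length at most one, so the bimodule $\Lambda/Ann(Y)$ is simple. Thus $Ann(Y)=Ann(\one)$, and $Y$ is a direct sum of copies of $\one$.
\end{proof}

For fusion categories, the next result is due to Gelaki and Nikshych \cite{GN}.

\begin{prop}\label{grading}
There is a faithful grading $\cB=\bigoplus_{g\in\Sigma}\cB_g$ by a finite group, with $\cB_1=\cB_{ad}$.
\end{prop}
\begin{proof}
Any half-braiding, evaluated at a direct sum of copies of $\one$, is the flip. Hence $Hom_\cB(\one,-)$ is a symmetric fiber functor on $\cT$, and $\cT$ is the category of representations of a finite group scheme $\Sigma$. In characteristic zero, $\Sigma$ is a finite group.

\smallskip
For $X\in\cB$, the half-braidings $T\otimes X\longrightarrow X\otimes T$ are natural in $T\in\cT$. They are therefore given by an element
\begin{equation*}
\gamma_X=\sum_{g\in\Sigma}g^{-1}\otimes e_{g,X}\in K\Sigma\otimes End(X)
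\end{equation*}
The formulas for the half-braidings of $T\otimes T'$ and of $\one$ show that the $e_{g,X}$ are orthogonal idempotents with sum $id_X$. They are natural in $X$. Hence $\cB=\bigoplus_g\cB_g$, where $\cB_g$ consists of the objects with $e_{g,X}=id_X$. Multiplicativity of half-braidings in $X$ gives $\cB_g\otimes\cB_{g'}\subseteq\cB_{gg'}$.

\smallskip
For $W\in\cZ(\cB)$, the double braiding of $T\in\cT$ with $W$ is given by $\gamma_W$. So $\cT^\perp$ consists of the objects of $\cZ(\cB)$ that lie in $\cB_1$. Let $\cU\subseteq\cZ(\cB)$ be the tensor subcategory generated by $\fb$. By Lemma \ref{trivial}, we have $\cU^\perp\subseteq\cT$ and hence
\begin{equation*}
\cT^\perp\subseteq\cU^{\perp\perp}=\cU
\end{equation*}
Any $X\in\cB_1$ is a subquotient of some $W\in\cZ(\cB)$, and hence of its component $W_1\in\cB_1$. By comparing degrees, we see that the half-braiding of $W$ restricts to $W_1$. Then $W_1\in\cT^\perp\subseteq\cU$, and so $X\in\cB_{ad}$. Conversely, $\fb$ is a subobject of a finite sum of objects $P\otimes P^*$ with $P$ indecomposable projective, so $\fb\in\cB_1$. This proves that $\cB_1=\cB_{ad}$. Finally, we replace $\Sigma$ by the support of the grading.
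\end{proof}

\begin{theorem}\label{graded}
Let $\cB=\cA\bullet\cC$ be an exact factorization in characteristic zero. Then $\cB$ is faithfully graded by a finite group $\Sigma$, with
\begin{equation*}
\cB_1\simeq\cA_{ad}\boxtimes\cC_{ad}\qquad \cA\cap\cB_1=\cA_{ad}\qquad\cC\cap\cB_1=\cC_{ad}
\end{equation*}
The supports $\Gamma$ of $\cA$ and $\Gamma'$ of $\cC$ satisfy $\Sigma=\Gamma\Gamma'$ and $\Gamma\cap\Gamma'=1$.
\end{theorem}
\begin{proof}
The description of $\cB_1$ follows from Theorem \ref{adproduct} and Proposition \ref{grading}. For nonzero $U\in\cA$ and $V\in\cC$, it shows that $U\otimes V\in\cB_1$ if and only if $U\in\cA_{ad}$ and $V\in\cC_{ad}$. This gives the two intersections, as well as $\Gamma\cap\Gamma'=1$. Every simple object of $\cB$ has the form $U\otimes V$ with $U$ and $V$ simple, so $\Sigma=\Gamma\Gamma'$.
\end{proof}

\subsection{Exact sequences of tensor categories}

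Let $\cD'\subseteq\cD$ and $\cD''$ be finite tensor categories. Let $\cM$ be an indecomposable exact $\cD'$-module category and $End(\cM)$ its category of right exact endofunctors. We consider an exact sequence
\begin{equation}\label{seq}
\cD'\longrightarrow\cD\longrightarrow\cD''\boxtimes End(\cM)
\end{equation}
in the sense of Etingof and Gelaki \cite{EG}. We use only the following properties, which are established there:
\begin{itemize}
\item[(1)] The second arrow is an exact monoidal functor that extends the action of $\cD'$ on $\cM$.
\item[(2)] It makes $\cN:=\cD''\boxtimes\cM$ an indecomposable exact $\cD$-module category.
\item[(3)] The induced functor $\cD\boxtimes_{\cD'}\cM\longrightarrow\cN$ is an equivalence.
\end{itemize}
The case where $\cM$ is the category of finite dimensional vector spaces is that of \cite{BN}. It includes the sequence $Rep(C)\longrightarrow Rep(H)\longrightarrow Rep(A)$ of a finite dimensional extension \eqref{ext}.

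\smallskip
We write $(-)^{rev}$ for the reversed tensor product. For an algebra $R$ in $\cB$, we write $Mod_\cB(R)$ and $Bim_\cB(R)$ for its categories of right modules and of bimodules. Part (i) of the next lemma is the duality of \cite{Ge} and \cite{BG}.

\begin{lemma}\label{dual}
Let $\cB:=Fun_\cD(\cN,\cN)$, $\cA:=Fun_{\cD'}(\cM,\cM)$ and $\cC:=(\cD'')^{rev}$.

\smallskip
(i) There is an exact factorization $\cB=\cA\bullet\cC$.

\smallskip
(ii) Let $R\in\cA$ be the internal endomorphism algebra of a nonzero object $M\in\cM$. Then $\cD^{rev}\simeq Bim_\cB(R)$ and $(\cD')^{rev}\simeq Bim_\cA(R)$.
\end{lemma}
\begin{proof}
(i) The category $\cA$ acts by $\cD$-module functors on $\cN\simeq\cD\boxtimes_{\cD'}\cM$. The category $\cC$ acts by $\cD$-module functors on $\cN=\cD''\boxtimes\cM$, through right multiplication. Since $\cD'$ acts only on the second factor of $\cD''\boxtimes\cM$, restriction to $\cM$ gives equivalences
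\begin{equation*}
\cB\simeq Fun_{\cD'}(\cM,\cD''\boxtimes\cM)\simeq\cD''\boxtimes Fun_{\cD'}(\cM,\cM)
\end{equation*}
These carry the composite $V\otimes U$ of $V\in\cC$ and $U\in\cA$ to $V\boxtimes U$. Hence $\cB=\cC\bullet\cA=\cA\bullet\cC$.

\smallskip
(ii) For $V\in\cC$ and $U\in\cA$, we have
\begin{equation*}
Hom_\cN(V\boxtimes U(M),\one\boxtimes M)=Hom_\cC(V,\one)\otimes Hom_\cA(U,R)=Hom_\cB(V\otimes U,R)
\end{equation*}
So $R$ is also the internal endomorphism algebra of $\one\boxtimes M$ in $\cB$. The categories $\cN$ and $\cM$ are indecomposable and exact over $\cB$ and $\cA$ respectively. Hence $\cN\simeq Mod_\cB(R)$ and $\cM\simeq Mod_\cA(R)$. The result follows from the double dual theorem of \cite{EO}, which gives $\cD\simeq Fun_\cB(\cN,\cN)$ and $\cD'\simeq Fun_\cA(\cM,\cM)$.
\end{proof}

We can now prove the categorical counterpart of Theorem \ref{local}. We write $\cE^\Gamma$ for the equivariantization of $\cE$ with respect to an action of $\Gamma$ by monoidal autoequivalences.

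\begin{theorem}\label{catlocal}
For any exact sequence \eqref{seq} in characteristic zero, there are a finite group $\Gamma$, a finite multitensor category $\cE'$ and a tensor subcategory $\cE''\subseteq\cD''$ such that:

\smallskip
(i) $\cE''$ is the trivial component of a grading of $\cD''$ by a finite group.

\smallskip
(ii) $\Gamma$ acts on $\cE'$, and $\cD'\simeq(\cE')^\Gamma$.

\smallskip
(iii) $\Gamma$ acts on $\cE'\boxtimes\cE''$, and $(\cE'\boxtimes\cE'')^\Gamma$ is equivalent to a tensor subcategory of $\cD$ which is a direct summand of $\cD$ as an abelian category.
\end{theorem}
\begin{proof}
We grade the category $\cB$ of Lemma \ref{dual} as in Theorem \ref{graded}. Let $\Gamma$ be the support of $\cA$ and let $\cB_\Gamma:=\bigoplus_{g\in\Gamma}\cB_g$. Setting $\cE'':=(\cC_{ad})^{rev}$, we obtain (i).

\smallskip
We first arrange that the algebra $R$ is strongly graded. Choose $P=\bigoplus_{g\in\Gamma}P_g\in\cA$ with every component nonzero, and take $M=P(M_0)$ for some $M_0\neq0$ in $\cM$. There is then a unital algebra map $P\otimes P^*\longrightarrow R$. For $g,h\in\Gamma$, the multiplication
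\begin{equation*}
(P_h\otimes P_{g^{-1}h}^*)\otimes(P_{g^{-1}h}\otimes P_h^*)\longrightarrow P_h\otimes P_h^*
\end{equation*}
is an epimorphism, because evaluation on a nonzero object is. Hence the ideal $R_gR_{g^{-1}}$ of $R_1$ contains the unit, and $R_gR_{g^{-1}}=R_1$.

\smallskip
We now follow the argument of Dade \cite{Da}. If $V$ is a right $R$-module in $\cB_\Gamma$, then $V_h=V_hR_{h^{-1}g}R_{g^{-1}h}\subseteq V_gR$ for all $g,h\in\Gamma$. So $V$ vanishes if one of its components does. The multiplication $V_g\otimes_{R_1}R\longrightarrow V$ is an isomorphism in degree $g$, and so its kernel and cokernel vanish. The same holds for left modules. For any $V\in Bim_{\cB_\Gamma}(R)$, we thus get isomorphisms
\begin{equation}\label{dade}
V_g\otimes_{R_1}R_h\cong V_{gh}\qquad R_g\otimes_{R_1}V_h\cong V_{gh}
\end{equation}
Taking $V=R$, we see that the $R_g$ are invertible $R_1$-bimodules. The functors
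\begin{equation*}
W\mapsto R_g\otimes_{R_1}W\otimes_{R_1}R_{g^{-1}}
\end{equation*}
then define an action of $\Gamma$ on $Bim_{\cB_1}(R_1)$ by monoidal autoequivalences. The coherence conditions follow from the associativity of $R$.

\smallskip
By \eqref{dade}, the component $V_1$ of an $R$-bimodule $V$ is an equivariant object, and $V\cong V_1\otimes_{R_1}R$. Conversely, an equivariant structure on $W$ is a family of $R_1$-bimodule isomorphisms $R_g\otimes_{R_1}W\cong W\otimes_{R_1}R_g$ compatible with the multiplication of $R$. Such a family makes $W\otimes_{R_1}R$ an $R$-bimodule. These constructions are inverse to each other, and $(V\otimes_RV')_1\cong V_1\otimes_{R_1}V'_1$. The whole argument also applies with $\cA$ in place of $\cB_\Gamma$. We obtain monoidal equivalences
\begin{equation}\label{equiv}
Bim_{\cB_\Gamma}(R)\simeq Bim_{\cB_1}(R_1)^\Gamma\qquad Bim_\cA(R)\simeq Bim_{\cA_{ad}}(R_1)^\Gamma
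\end{equation}

\smallskip
We set $\cE':=Bim_{\cA_{ad}}(R_1)^{rev}$. The argument for right modules gives an equivalence $Mod_{\cA_{ad}}(R_1)\simeq Mod_\cA(R)\simeq\cM$ of $\cA_{ad}$-module categories. This module category is exact, since projective objects of $\cA_{ad}$ are projective in $\cA$. Hence its dual category $\cE'$ is a finite multitensor category \cite{EO}. Now (ii) follows from Lemma \ref{dual} and \eqref{equiv}.

\smallskip
Since $R_1\in\cA_{ad}$ and $\cB_1\simeq\cA_{ad}\boxtimes\cC_{ad}$ as tensor categories, we have
\begin{equation*}
Bim_{\cB_1}(R_1)\simeq Bim_{\cA_{ad}}(R_1)\boxtimes\cC_{ad}=(\cE'\boxtimes\cE'')^{rev}
\end{equation*}
Finally, $R$ lies in $\cB_\Gamma$. So every $R$-bimodule in $\cB$ is canonically the direct sum of a bimodule supported on $\Gamma$ and one supported on $\Sigma\setminus\Gamma$. Thus $Bim_{\cB_\Gamma}(R)$ is a direct summand of $Bim_\cB(R)\simeq\cD^{rev}$, and (iii) follows from \eqref{equiv}.
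\end{proof}

\begin{theorem}\label{catfg}
Let \eqref{seq} be an exact sequence of finite tensor categories in characteristic zero. Then $\cD$ satisfies (fg) if and only if both $\cD'$ and $\cD''$ do. In that case $\kappa(\cD)=\kappa(\cD')+\kappa(\cD'')$.
\end{theorem}
\begin{proof}
For any action of $\Gamma$ on a finite multitensor category $\cE$, the forgetful functor $\cE^\Gamma\longrightarrow\cE$ satisfies the hypotheses of Lemma \ref{perm}(iii). Indeed, its right adjoint is $W\mapsto\bigoplus_gg(W)$, and $\Gamma$ acts on morphisms by conjugation with the equivariant structures.

\smallskip
By Theorem \ref{catlocal}(iii) and Lemma \ref{perm}, the category $\cD$ satisfies (fg) if and only if $\cE'\boxtimes\cE''$ does, i.e., if and only if both $\cE'$ and $\cE''$ do. By parts (i) and (ii) of the same theorem, this holds if and only if both $\cD'$ and $\cD''$ satisfy (fg). The same steps give $\kappa(\cD)=\kappa(\cE')+\kappa(\cE'')=\kappa(\cD')+\kappa(\cD'')$.
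\end{proof}

\begin{corollary}
In characteristic zero, the conjecture of Etingof and Ostrik holds for all finite tensor categories if it holds for those which are not the middle term of an exact sequence \eqref{seq} with $\cD'$ and $\cD''$ both nontrivial.
\end{corollary}
\begin{proof}
The Frobenius--Perron dimension is multiplicative in exact sequences \cite{EG}, and it is at least $2$ for a nontrivial finite tensor category. We may therefore apply Theorem \ref{catfg} and induction on its integer part.
\end{proof}

We recall from \cite{ENO} that a fusion category is weakly group-theoretical if it is Morita equivalent to one obtained from vector spaces by successive graded extensions.

\begin{theorem}\label{wgt}
Let \eqref{seq} be an exact sequence of fusion categories in characteristic zero. Then $\cD$ is weakly group-theoretical if and only if both $\cD'$ and $\cD''$ are. In particular, $Rep(H)$ is weakly group-theoretical for every semisimple Hopf algebra $H$ whose composition factors are group algebras or their duals.
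\end{theorem}
\begin{proof}
By \cite[Proposition 4.1]{ENO}, weakly group-theoretical categories are closed under Morita equivalence, graded extensions, Deligne products and passage to fusion subcategories. They are clearly closed under $(-)^{rev}$.

\smallskip
In Lemma \ref{dual}, the fusion categories $\cB$ and $\cA$ are Morita equivalent to $\cD$ and $\cD'$, up to reversal, and $\cC=(\cD'')^{rev}$. If $\cB$ is weakly group-theoretical, then so are its subcategories $\cA$ and $\cC$. Conversely, if $\cA$ and $\cC$ are weakly group-theoretical, then so is $\cA_{ad}\boxtimes\cC_{ad}$. By Theorem \ref{graded}, so is its graded extension $\cB$. The last assertion follows by induction on $\dim H$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{An} N. Andruskiewitsch, \emph{Notes on extensions of Hopf algebras}, Canad. J. Math. 48 (1996), 3--42.

\bibitem{AD} N. Andruskiewitsch, J. Devoto, \emph{Extensions of Hopf algebras}, St. Petersburg Math. J. 7 (1996), 17--52.

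\bibitem{AN} N. Andruskiewitsch, S. Natale, \emph{On the finite generation of the cohomology of abelian extensions of Hopf algebras}, arXiv preprint (2024).

\bibitem{BBR} M. Balodi, A. Banerjee, S. Ray, \emph{Entwined modules over linear categories and Galois extensions}, arXiv preprint (2019).

\bibitem{BG} T. Basak, S. Gelaki, \emph{Exact factorizations and extensions of finite tensor categories}, arXiv preprint (2022).

\bibitem{BN} A. Brugui\`eres, S. Natale, \emph{Exact sequences of tensor categories}, Int. Math. Res. Not. (2011), 5644--5705.

\bibitem{Br} T. Brzezi\'nski, \emph{On modules associated to coalgebra Galois extensions}, J. Algebra 215 (1999), 290--317.

\bibitem{BCMZ} T. Brzezi\'nski, S. Caenepeel, G. Militaru, S. Zhu, \emph{Frobenius and Maschke type theorems for Doi-Hopf modules and entwined modules revisited: a unified approach}, in: Ring theory and algebraic geometry, Dekker, 2001.

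\bibitem{CK} A. Chirvasitu, P. Kasprzak, \emph{On the Hopf (co)center of a Hopf algebra}, J. Algebra 464 (2016), 141--174.

\bibitem{Da} E. C. Dade, \emph{Group-graded rings and modules}, Math. Z. 174 (1980), 241--262.

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych, V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), 135--177.

\bibitem{EG} P. Etingof, S. Gelaki, \emph{Exact sequences of tensor categories with respect to a module category}, Adv. Math. 308 (2017), 1187--1208.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{ENO} P. Etingof, D. Nikshych, V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011), 176--205.

\bibitem{EO} P. Etingof, V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004), 627--654.

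\bibitem{FS} E. M. Friedlander, A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem{Ge} S. Gelaki, \emph{Exact factorizations and extensions of fusion categories}, J. Algebra 480 (2017), 505--518.

\bibitem{GN} S. Gelaki, D. Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. 217 (2008), 1053--1071.

\bibitem{KSW} P. Kasprzak, P. M. So{\l}tan, S. L. Woronowicz, \emph{Quantum automorphism groups of finite quantum groups are classical}, J. Geom. Phys. 89 (2015), 32--37.

\bibitem{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Reg. Conf. Ser. Math. 82, Amer. Math. Soc., 1993.

\bibitem{MPP} M. M\"uller, H. M. Pe\~na Pollastri, J. Plavnik, \emph{On bicrossed product of fusion categories and exact factorizations}, arXiv preprint (2024).

\bibitem{Na1} S. Natale, \emph{Jordan-H\"older theorem for finite dimensional Hopf algebras}, Proc. Amer. Math. Soc. 143 (2015), 5195--5211.

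\bibitem{Na2} S. Natale, \emph{On the classification of fusion categories}, Proc. Int. Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem{Ne} C. Negron, \emph{Finite generation of cohomology for Drinfeld doubles of finite group schemes}, Selecta Math. 27 (2021).

\bibitem{NP} C. Negron, J. Plavnik, \emph{Cohomology of finite tensor categories: duality and Drinfeld centers}, Trans. Amer. Math. Soc. 375 (2022), 2069--2112.

\bibitem{NZ} W. D. Nichols, M. B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. 111 (1989), 381--385.

\bibitem{Scha} P. Schauenburg, \emph{Hopf bimodules, coquasibialgebras, and an exact sequence of Kac}, Adv. Math. 165 (2002), 194--263.

\bibitem{Schn} H.-J. Schneider, \emph{Normal basis and transitivity of crossed products for Hopf algebras}, J. Algebra 152 (1992), 289--312.

\bibitem{Sh1} K. Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019), 106778.

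\bibitem{Sh2} K. Shimizu, \emph{Further results on the structure of (co)ends in finite abelian categories}, Appl. Categ. Structures 28 (2020), 237--286.

\bibitem{SY} K. Shimizu, H. Yadav, \emph{A Galois connection between subalgebras and tensor subcategories}, arXiv:2609.04073.

\bibitem{Wa} W. C. Waterhouse, \emph{Introduction to affine group schemes}, Grad. Texts in Math. 66, Springer, 1979.

\end{thebibliography}

\end{document}
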